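\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Density Fluctuations in the Interacting Bose Gas\\[5pt] with Attractive Boundary Conditions}\\[20pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the limiting distributions of the density fluctuations of a Bose gas in a cube with attractive walls, with a repulsive pair potential and a gauge breaking field. The coupling constant, the field and the chemical potential may depend on the side $L$, and no power laws are assumed. The fluctuations split into a Gaussian bulk part and independent contributions of the corners, which we compute. In dimension $\nu$, the abnormal and non-Gaussian fluctuations of the free gas all disappear when the coupling is much larger than $L^{-\nu}$, and this threshold is sharp. Any fixed coupling is covered at sufficiently low temperature. We also complete the diagram of Lauwers and Verbeure for the free gas and treat the limit at constant density.

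\begin{center}{\bf Keywords}\end{center}
Density Fluctuations, Interacting Bose Gas, Robin Boundary Conditions, Feynman--Kac Representation.
\end{abstract}

\section{Introduction}

In a $\nu$-dimensional cube with attractive walls, the $2^\nu$ lowest one-particle states are bound to the corners and lie below a spectral gap. The free Bose gas therefore condenses in every dimension \cite{Rob,LW}. Lauwers and Verbeure \cite{LV} computed its density fluctuations when the chemical potential approaches the bottom of the spectrum like $L^{-\alpha}$ and a gauge breaking field scales like $L^\gamma$. They found four regions of the $(\alpha,\gamma)$-plane with different limit laws, leaving out two borderlines. They asked what happens at constant density, and whether the walls remain as important when the particles interact.

For the free gas without field, the limiting law of the density (the Kac density) was found by Vandevenne, Verbeure and Zagrebnov \cite{VVZ}. Condensation persists in a mean-field version of the model \cite{VV}, whereas in one dimension pair repulsion removes the condensate from the bound state \cite{dS,BK}. The closest results on fluctuations with a pair potential concern another system, the gas on the unit torus in the mean-field limit \cite{DNN,DNR}. There the condensate is described by a one-mode $\Phi^4$ measure, introduced in \cite{BDS}. We know of no limit theorem for fluctuations with both attractive walls and a pair potential.

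Our main result, Theorem \ref{main}, is such a theorem. For the total particle number it says that, asymptotically in law,
\[
N-\omega_L(N)\ \approx\ \sqrt{\zeta L^\nu}\,G+\sum_{j=1}^{2^\nu}\big(\Xi_L^{(j)}-E\,\Xi_L^{(j)}\big).
\]
All terms are independent, $G$ is a standard Gaussian variable, and $\zeta$ is the bulk variance per unit volume. Up to the bottom of the spectrum, the corner variable $\Xi_L$ is the squared modulus of a one-mode $\Phi^4$ field with a source. Inside the gap, where the free gas does not exist, it is Gaussian with a variance given by a Hartree problem on the orthant. From this we read off the scaling exponents and a necessary and sufficient condition for non-Gaussian behaviour.

The equilibrium states are not quasi-free, so the diagrammatic computation of \cite{LV} is not available. We use Ginibre's loop representation \cite{Gin}, in which the field produces open paths, as in \cite{PST}. The bulk is treated by the cluster expansion of \cite{Ue}. At the corners the paths can be very long, and we do not expand. We complete the square around a self-consistent Hartree state, a familiar step in mean-field limits (see e.g.\ \cite{LNR}). We then condition on the time intervals of the paths, and combine a local limit theorem with Nagaev's spectral method \cite{Nag}.

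\section{The Model}

\subsection{The One-body Problem}

Fix $\nu\ge1$, $\beta>0$ and $\sigma<0$. Let $\Lambda=[-L/2,L/2]^\nu$, and let $T$ be the operator with quadratic form $\int_\Lambda|\nabla\psi|^2+\sigma\int_{\partial\Lambda}|\psi|^2$. Its eigenvalues $\epsilon_L(k)$ and normalised eigenfunctions $\psi_k$, $k\in\mathbb N^\nu$, are sums and products of the one-dimensional ones, which are explicit \cite{Rob,VVZ}. In one dimension the first two eigenvalues are $-\sigma^2+O(\e^{-cL})$, with hyperbolic eigenfunctions. The others have trigonometric eigenfunctions and satisfy
\begin{equation}\label{spacing}
((k-1)\pi/L)^2<\epsilon_L(k)<(k\pi/L)^2,\qquad k\ge2 .
\end{equation}
Put $\mu_*=-\nu\sigma^2$. The levels $k\in\{0,1\}^\nu$ are thus $\mu_*+O(\e^{-cL})$, and their eigenfunctions decay exponentially away from the vertices. All other levels exceed $\mu_*+\sigma^2-o(1)$. We take $\psi_0>0$.

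The corresponding operator $T_O$ on the orthant $O=[0,\infty)^\nu$ has the simple eigenvalue $\mu_*$, with eigenfunction $\varphi$, and
\begin{equation}\label{orthant}
\varphi(x)=(2|\sigma|)^{\nu/2}\e^{-|\sigma|(x_1+\dots+x_\nu)},\qquad T_O+\sigma^2|\varphi\rangle\langle\varphi|\ge\mu_*+\sigma^2 .
\end{equation}

\subsection{The Many Body System}

The pair potential $v\not\equiv0$ is continuous, even, non-negative, compactly supported and of positive type. We write $v(x)=\int\hat v(p)\e^{\ii px}\dd p$, where $\hat v\ge0$ is integrable. On the Bose Fock space over $L^2(\Lambda)$ let
\begin{equation}\label{H}
H_L=\sum_k(\epsilon_L(k)-\mu_L)a^\dagger(k)a(k)-h_L\big(a(0)+a^\dagger(0)\big)+g_L\sum_{i<j}v(x_i-x_j),
\end{equation}
where $a(k)$ annihilates a particle in $\psi_k$, and $h_L,g_L\ge0$. A phase in the field can be removed by a gauge transformation, so $g_L=0$ is the model of \cite{LV}. The Gibbs state at inverse temperature $\beta$ is $\omega_L$.

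Put $\Delta_L=\epsilon_L(0)-\mu_L$, which may be negative. We call the parameters \emph{admissible} if, for some $\gamma<\nu/2$ and $A<\infty$,
\begin{equation}\label{adm}
\mu_L\to\mu<\mu_*+\sigma^2,\quad h_L=O(L^\gamma),\quad g_L\to g_\infty<g_*,\quad \max(\Delta_L,g_L)\ge L^{-A}.
\end{equation}
Here
\begin{equation}\label{gstar}
\Gamma=\mu_*+\sigma^2-\mu,\qquad g_*=\frac{\Gamma\,(\e^{\beta\Gamma/2}-1)}{8C_0(1+\beta^{-\nu/2})\|v\|_1},
\end{equation}
and $C_0=C_0(\nu,\sigma,\mu)$ is the constant in (\ref{killed}) below. Note that $g_*\to\infty$ as $\beta\to\infty$. All the limits taken in \cite{LV} are admissible.

From now on the parameters are admissible and $L$ is large. We often write $g,h,\Delta$ for $g_L,h_L,\Delta_L$. Positive constants $c,C$ do not depend on $L$, and $\asymp$ means equality up to such constants. Subdividing into small cubes shows that a positive measure $\varrho$ on a cube $D$ of side at least one satisfies
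\begin{equation}\label{super}
\varrho(D)^2\le C|D|\iint v(x-y)\,\varrho(\dd x)\varrho(\dd y).
\end{equation}

Our observables are the particle number $N$ and, more generally,
\[
N_F=\int_\Lambda F(x)\,a^\dagger(x)a(x)\,\dd x,\qquad F(x)=f(x/L).
\]
The real function $f$ is Riemann integrable on $[-\frac12,\frac12]^\nu$ and Lipschitz near the vertices. Its values at the vertices are $f_1,\dots,f_{2^\nu}$.

\subsection{Loops and Open Paths}

Let $\mathsf W^t_{xy}$ be the Feynman--Kac measure of total mass $\e^{-t(T-\mu_L)}(x,y)$. It is the reflected Brownian bridge measure, weighted by $\e^{t\mu_L}$ and by the exponential of $|\sigma|$ times the boundary local time. For bounded $t$,
\begin{equation}\label{gauss}
\mathsf W^t_{xy}(\text{diameter}\ge d)\le Ct^{-\nu/2}\e^{-c(d^2+|x-y|^2)/t}.
\end{equation}
Indeed, the eigenfunction expansion bounds the heat kernel by $Ct^{-\nu/2}$, also with $2\sigma$ in place of $\sigma$. The Schwarz inequality therefore reduces (\ref{gauss}) to the case $\sigma=0$, where it follows by the method of images.

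A \emph{loop} is a path $w$ defined on $\R/k\beta\mathbb Z$ for some $k\ge1$. An \emph{open path} is defined on an interval $[\tau,\tau+t)$ with $0\le\tau<\beta$. On these paths we put the measure
\begin{equation}\label{M}
\M=\sum_{k\ge1}\frac1k\int\dd x\,\mathsf W^{k\beta}_{xx}+h^2\int_0^\beta\!\dd\tau\int_0^\infty\!\dd t\iint\dd x\,\dd y\,\psi_0(x)\psi_0(y)\mathsf W^t_{xy}.
\end{equation}
For a finite set $\eta$ of paths, let $|\eta|$ be its total duration and let
\[
N^\tau_F(\eta)=\sum_{w\in\eta}\ \sum_{t\equiv\tau\ (\mathrm{mod}\ \beta)}F(w(t)).
\]
We omit $\tau$ when $\tau=0$, and $F$ when $F=1$. In the real Hilbert space $\mathfrak k=L^2(\hat v\,\dd p)$, the vectors $\chi_x(p)=\cos px+\sin px$ satisfy $\langle\chi_x,\chi_y\rangle=v(x-y)$. Define
\[
X(\eta)\in\mathfrak h=L^2([0,\beta);\mathfrak k),\qquad X(\eta)(\tau,p)=N^\tau_{\chi_\cdot(p)}(\eta).
\]
Expand $\e^{-\beta H_L}$ in a Dyson series in $h$, apply the Feynman--Kac formula to each term, and decompose the permutations into cycles as in \cite{Gin}. All terms are positive, and
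\begin{equation}\label{FK}
\Tr\e^{-\beta H_L}=\sum_{j\ge0}\frac1{j!}\int\M^{\otimes j}(\dd\eta)\,\exp\Big(-\frac g2\|X(\eta)\|^2+\frac g2v(0)|\eta|\Big).
\end{equation}
Let $P$ be the probability measure defined by this sum. The law of $N_F(\eta)$ under $P$ is the law of the operator $N_F$ in $\omega_L$. The measure $P$ is invariant under time shifts modulo $\beta$. Since $v\ge0$, its correlation functions with respect to $\M$ are at most one.

\subsection{Separation of the Corners}

Put $l=\lceil\log^2L\rceil$ and $R=l^3$. Let $Q_1,\dots,Q_{2^\nu}\subset\Lambda$ be the cubes of side $R$ at the vertices, and let $B$ be the union of the cubes of side $l$ at the vertices. Let $T^B$ be $T$ with a Dirichlet condition on $B$. A function vanishing on $B$ is almost orthogonal to the $2^\nu$ lowest eigenfunctions, so $T^B-\mu_L\ge3\Gamma/4$. With the heat kernel bound for $t\le1$ and the semigroup property, this gives
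\begin{equation}\label{killed}
\e^{-t(T^B-\mu_L)}(x,y)\le C_0(1+t^{-\nu/2})\e^{-3\Gamma t/4},\qquad t>0 .
\end{equation}

\begin{lemma}\label{sep}
Let $\mathcal E$ be the event that every path either stays in one of the $Q_j$ or is a loop avoiding $B$. Then $\omega_L(N^2)\le L^C$ and $P(\mathcal E^c)\le L^C\e^{-cl}$.
\end{lemma}

\begin{proof}
If $\Delta\ge L^{-A}$, the bound on correlation functions reduces the first claim to the free gas, where it is explicit. If $g\ge L^{-A}$, then (\ref{super}) gives, with $\varepsilon=cgL^{-\nu}$,
\[
H_L-\varepsilon N^2\ge\sum_k(\epsilon_L(k)-\epsilon_L(0)+1)a^\dagger(k)a(k)-L^C .
\]
The Peierls--Bogoliubov inequality and $\Tr\e^{-\beta H_L}\ge1$ then give $\varepsilon\,\omega_L(N^2)\le L^C$.

Cut the paths into \emph{legs} at the times in $\beta\mathbb Z$, and call a leg \emph{full} if it has duration $\beta$. The following pieces are called \emph{bad}:
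\begin{itemize}
\item $l$ consecutive full legs avoiding $B$;
\item a leg of diameter larger than $l$;
\item a leg containing an end of an open path, if this end lies outside $B$.
\end{itemize}
Suppose there is no bad piece. Then every open path meets $B$, and every path meeting $B$ stays within distance $(l+2)l$ of $B$. So $\mathcal E$ holds.

We bound the expected number of bad pieces. Removing a piece does not increase the interaction energy. Consider first pieces made of full legs, and let $\mathsf K(x,y)$ be their free weight from $x$ to $y$. Unless the piece is a whole loop, the remaining configuration is one of those in the expansion, analogous to (\ref{FK}), of $\omega_L(a^\dagger(y)a(x))$. The expected number of such pieces is therefore at most
\[
\int\mathsf K(x,x)\,\dd x+\iint\mathsf K(x,y)\,\omega_L(a^\dagger(y)a(x))\,\dd x\,\dd y\le\int\mathsf K(x,x)\,\dd x+\|\mathsf K\|\,\omega_L(N).
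\]
By (\ref{gauss}) and (\ref{killed}) this is at most $L^C\e^{-cl}$.

Next let $j(y)$ be the free weight of bad first legs ending at $y$ at time $\beta$. By (\ref{gauss}), $\|j\|_2\le Ch(\e^{-cl^2}+\|1_{B^c}\psi_0\|_2)\le Ch\e^{-cl}$. The same argument bounds their expected number by
\[
\int j(y)\,\omega_L(a^\dagger(y))\,\dd y\le\|j\|_2\,\omega_L(N)^{1/2}.
\]
Last legs are treated symmetrically. Finally, bad legs that form a whole open path have $\M$-measure at most $Ch^2\e^{-cl}$.
\end{proof}

Conditioning on $\mathcal E$ thus changes the law of $N_F$ (in total variation) and its mean by $o(1)$. \emph{From now on $P$ denotes the conditioned measure}, and $E$ its expectation. Let $\eta_j$ be the set of paths contained in $Q_j$, and $\eta_0$ the set of remaining loops.

\section{Bulk Fluctuations}

We use the following form of \cite[Theorem 1]{Ue}. Consider a gas with complex one-particle measure $\mathsf m$ and pair energy $\mathsf u\ge0$. Suppose that a function $\mathsf a\ge0$ satisfies $\int\e^{\mathsf a}\dd|\mathsf m|<\infty$ and
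\[
\int(1-\e^{-\mathsf u(w,w')})\,\e^{\mathsf a(w')}\,|\mathsf m|(\dd w')\le\mathsf a(w)\qquad\text{for all }w .
\]
Then the partition function is the exponential of the absolutely convergent cluster series. Moreover, the clusters with a member in a set $\mathcal S$ contribute at most $\int_{\mathcal S}\e^{\mathsf a}\dd|\mathsf m|$ in absolute value.

Let $\beta p(g,\mu)$ be the cluster series per unit volume for the gas of Brownian loops in $\R^\nu$. Its convergence is part of the next proof. Thus $p$ is the bulk pressure, and it does not involve $\sigma$ or $h$. Put
\[
\varrho(g,\mu)=\partial_\mu p,\qquad\zeta(g,\mu)=\beta^{-1}\partial_\mu^2p .
\]
In particular $\zeta(0,\mu)=(4\pi\beta)^{-\nu/2}\sum_{k\ge1}k^{1-\nu/2}\e^{\beta\mu k}$, which is the function $\zeta$ of \cite{LV}.

\begin{theorem}[Bulk Fluctuations]\label{bulk}
There are numbers $M_L$ such that, uniformly in $\eta_1,\dots,\eta_{2^\nu}$ and complex $|z|\le c$,
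\begin{multline*}
\log E\big[\e^{zN_F(\eta_0)}\,\big|\,\eta_1,\dots,\eta_{2^\nu}\big]\\
=z\big(M_L+O(R^\nu)\big)+\frac{z^2L^\nu}2\Big(\zeta(g_\infty,\mu)\int f^2+o(1)\Big)+O(|z|^3L^\nu).
\end{multline*}
For $f=1$ we have $L^{-\nu}M_L\to\varrho(g_\infty,\mu)$. Furthermore $\zeta(g_\infty,\mu)>0$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of loops avoiding $B$, and put $a=\beta\Gamma/8$. Under $\e^{2aN}\M|_\Omega$, the density of points at any given time is $\sum_k\e^{2ak}\e^{-k\beta(T^B-\mu_L)}(x,x)$. Hence (\ref{killed}) and (\ref{gstar}) give
\begin{equation}\label{KP}
\int_\Omega g\langle X(w),X(w')\rangle\,\e^{2aN(w')}\,\M(\dd w')\le aN(w),\qquad w\in\Omega .
\end{equation}
For every unit cube $D$ we also have
\begin{equation}\label{local}
\int_\Omega1(w\text{ meets }D)\,\e^{2aN(w)}\,\M(\dd w)\le C .
\end{equation}
To see this, single out a leg meeting $D$. Its diameter is at least the distance from $D$ to either of its ends. Apply (\ref{gauss}) to this leg and (\ref{killed}) to the rest of the loop.

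Given the corner paths, $\eta_0$ is a gas on $\Omega$ with pair energy $g\langle X(w),X(w')\rangle$. Its one-loop measure is $\M$ times a factor in $[0,1]$. This factor accounts for the self-energy, the exclusion of loops contained in a $Q_j$, and the interaction with the corner paths. Multiply the measure by $\e^{zN_F}$, where $|z|\,\|f\|_\infty\le a/2$. By (\ref{KP}) the cluster series $\Psi(z)$ converges, with $\mathsf a=aN$, and it still does after multiplying the measure by $\e^{a/2}$. By (\ref{local}), its terms of order $j$ add up to at most $CL^\nu\e^{-aj/2}$.

The corner paths affect only clusters that come within the range of $v$ of some $Q_j$. So $\Psi$ differs by $O(R^\nu)$ from the series $\Psi_\emptyset$ without corner paths. Similarly, clusters meeting $\partial\Lambda$ or some $Q_j$ contribute $o(L^\nu)$. All other clusters have the same weights as in $\R^\nu$. Place the starting point of the first loop at $Ly$, and apply dominated convergence to each order, using that $f$ is continuous almost everywhere. We obtain
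\[
L^{-\nu}\Psi_\emptyset(z)\to\beta\int p\big(g_\infty,\mu+zf(y)/\beta\big)\,\dd y .
\]
The expansion of $\Psi(z)-\Psi(0)$ now follows from Cauchy's formula, with $M_L=\Psi'_\emptyset(0)$.

For positivity, take $cL^\nu$ unit cubes away from $\partial\Lambda$ and the $Q_j$, at mutual distances exceeding the range of $v$. In the gas without corner paths, condition on all loops except those with $N=1$ contained in these cubes. The numbers of the latter loops in the different cubes are then independent. Each is zero with probability at least $c$. Each is one with probability at least $c\e^{-C\ell}$, where $\ell$ is the sum of $N(w)$ over the conditioned loops within range of the cube. By (\ref{local}), $\ell$ has bounded mean. Hence the variance of $N$ is at least $cL^\nu$.
\end{proof}

Let $b_j$ be the sum of $X(w)$ over those $w\in\eta_0$ that come within range of $Q_j$. By (\ref{local}) and the bound on correlation functions, $E\e^{c\|b_j\|}\le\e^{CR^\nu}$. Therefore
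\begin{equation}\label{bbound}
P(\|b_j\|>R^{\nu+1})\le\e^{-R}.
\end{equation}

\section{Corner Fluctuations}

\subsection{The Limiting Variables}

Put $U=\langle\varphi^2,v*\varphi^2\rangle>0$ and $h'=2^{-\nu/2}h$. \emph{If $\mu\le\mu_*$}, let $\Xi_L=|\xi|^2$, where $\xi\in\mathbb C$ has density proportional to
\begin{equation}\label{phi4}
\exp\Big(-\beta\Big[\Delta|\xi|^2+\frac{gU}2|\xi|^4-2h'\operatorname{Re}\xi\Big]\Big).
\end{equation}
\emph{If $\mu>\mu_*$}, let $u_\mu\ge0$ be the minimiser of the Hartree functional
\begin{equation}\label{hartree}
\langle u,(T_O-\mu)u\rangle+\tfrac12\langle u^2,v*u^2\rangle
\end{equation}
on real $u\in H^1(O)$. We show in Section \ref{low} that it exists, is unique and is not zero. We also show that $K_\mu=T_O-\mu+v*u_\mu^2$ is non-negative, with zero as an isolated simple eigenvalue and $u_\mu$ as its eigenfunction. Let $V_\mu$ have the kernel $u_\mu(x)v(x-y)u_\mu(y)$. Then $\Xi_L$ is defined to be Gaussian with
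\begin{equation}\label{kappa}
E\,\Xi_L=\frac{\|u_\mu\|^2}{g},\qquad\Var\Xi_L=\frac{\kappa(\mu)}{\beta g},\qquad\kappa(\mu)=2\langle u_\mu,(K_\mu+2V_\mu)^{-1}u_\mu\rangle .
\end{equation}
In both cases the scale of the fluctuations will be
\[
s_L=(L^\nu+\Var\Xi_L)^{1/2}.
\]

To analyse (\ref{phi4}), let $W$ be a circular complex Gaussian variable with mean $\sqrt{n_1}$ and variance $n_0>0$. The mean and variance of $|W|^2$ are
\[
n=n_0+n_1,\qquad S=n_0^2+2n_0n_1 .
\]
The density $q_\theta$ of $(|W|^2-n)/\sqrt S$ depends only on $\theta=n_1/n_0$. For $\lambda\ge0$, let $\Theta_{\theta,\lambda}$ have density proportional to $q_\theta(x)\e^{-\lambda x^2/2}$.

\begin{lemma}\label{onemode}
Uniformly in $\theta$ we have $q_\theta\le1$, $q_\theta(0)\ge1/8$, and $q_\theta(x)/q_\theta(0)\to1$ as $x\to0$. The law and the first two moments of $\sqrt{1+\lambda}\,\Theta_{\theta,\lambda}$ extend continuously to $(\theta,\lambda)\in[0,\infty]^2$. The law is standard Gaussian if $\theta=\infty$ or $\lambda=\infty$. Otherwise it is non-degenerate and not Gaussian.
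\end{lemma}

\begin{proof}
The density of $|W|^2$ is proportional to $\e^{-x/n_0}I_0(2\sqrt{n_1x}/n_0)$. It is log-concave, because $I_0(\sqrt x)=\prod_i(1+x/j_i^2)$, where the $j_i$ are the positive zeros of the Bessel function $J_0$. A log-concave density $q$ with mean zero and variance one satisfies $q\le1$, $q(0)\ge1/8$ and $|\log(q(x)/q(0))|\le C|x|$ for $|x|\le c$, with absolute constants \cite[Section 5]{LoV}. This proves the first claim, and gives the limit $\lambda\to\infty$ by dominated convergence.

The variable $(|W|^2-n)/\sqrt S$ has bounded fourth moment, is continuous in law in $\theta$, and becomes Gaussian as $\theta\to\infty$. This gives continuity at finite $\lambda$. For finite $\theta$ and $\lambda$ the support is a half-line.
\end{proof}

Let $m_c>0$ be the unique solution of
\begin{equation}\label{mc}
m_c-gU\Big(\frac1{\beta m_c}+\frac{h'^2}{m_c^2}\Big)=\Delta .
\end{equation}
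Let $n_c,S_c,\theta_c$ be the above quantities for $n_0=1/(\beta m_c)$ and $n_1=h'^2/m_c^2$. Completing the square in (\ref{phi4}) shows that, in law,
\begin{equation}\label{Xirep}
\Xi_L=n_c+\sqrt{S_c}\;\Theta_{\theta_c,\,\beta gUS_c}.
\end{equation}
Consequently
\begin{equation}\label{Xisize}
\Var\Xi_L\asymp\min(S_c,1/g),\qquad E\,\Xi_L\asymp n_c,\qquad E\,\Xi_L\le C(1+h^2+\Var\Xi_L).
\end{equation}
The first relation follows from Lemma \ref{onemode}, as does $|E\,\Xi_L-n_c|\le C(\Var\Xi_L)^{1/2}$. The standard deviation is at most $Cn_c$, since $S_c\le n_c^2$. It is also at most $CE\,\Xi_L$, since $\Xi_L\ge0$ has a log-concave density. This gives the second relation. For the third, note that $n_c\le C(1+h^2)$ if $m_c\ge1$, while $n_c\le\beta S_c$ and $gn_c\le C$ if $m_c\le1$.

\subsection{The Reference Measure}

Identify $Q_j$ with $Q=[0,R]^\nu\subset O$. Let $T_Q$ be the restriction of $T_O$ to $Q$, with Dirichlet conditions on the faces $x_i=R$. Its lowest eigenvalue is $\mu_*+O(\e^{-cR})$, and its ground state converges to $\varphi$. Put
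\[
K_0=T_Q-\mu_L-\tfrac12gv(0),\qquad J=h\psi_0|_Q=h'\varphi\,(1+O(\e^{-cL})).
\]
If $K$ is $K_0$ plus a bounded potential, let $\M_K$ be the measure (\ref{M}) built from $K$ and $J$ instead of $T-\mu_L$ and $h\psi_0$. Its total mass is infinite unless $K>0$, and is then
\begin{equation}\label{mass}
|\M_K|=-\Tr\log(1-\e^{-\beta K})+\beta\langle J,K^{-1}J\rangle .
\end{equation}
We repeatedly use $\Tr\e^{-\beta K_0/2}\le CR^\nu$.

Given $\eta_0$, the $\eta_j$ are independent with laws $P^{b_j}$, where
\[
P^b(\dd\eta)\ \propto\ \e^{-\frac g2\|X(\eta)+b\|^2}\sum_i\frac1{i!}\M_{K_0}^{\otimes i}(\dd\eta).
\]
In the rest of this section $b$ is any possible value of $b_j$ with $\|b\|\le R^{\nu+1}$. All estimates are uniform in $b$.

\begin{lemma}\label{fixedg}
If $g_\infty>0$, then $E^b|\eta|\le R^C(1+h)$.
\end{lemma}

\begin{proof}
By (\ref{super}) and $\langle X,b\rangle\ge0$ we have $|\eta|^2\le CR^\nu\|X+b\|^2$. Choose a constant $d$ with $K_0+d\ge1$. Then $\frac g4\|X+b\|^2\ge d|\eta|-CR^\nu$. Use Jensen's inequality, and bound the normalisation of $P^b$ from below by the empty configuration:
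\[
\tfrac g4E^b\|X+b\|^2\le\log E^b\e^{\frac g4\|X+b\|^2}\le\tfrac g2\|b\|^2+CR^\nu+|\M_{K_0+d}|\le R^C+Ch^2.\qedhere
\]
\end{proof}

\emph{For the rest of the section let $g_\infty=0$.} There is an operator $K>0$ such that
\begin{equation}\label{sc}
K=K_0+\Phi,\quad\Phi=g\,v*\bar\rho,\quad\bar\rho(x)=(\e^{\beta K}-1)^{-1}(x,x)+u(x)^2,\quad u=K^{-1}J .
\end{equation}
For $g=0$ this is clear. For $g>0$, minimise
\[
\tfrac12\beta g\|y\|^2+|\M_{K_0+g\langle y,\chi_\cdot\rangle}|,\qquad y\in\mathfrak k .
\]
This function is convex, lower semicontinuous and coercive. It is finite and differentiable on an open set, which is non-empty because constant potentials on $Q$ are of the form $g\langle y,\chi_\cdot\rangle$. At the minimum $y=\int\bar\rho(x)\chi_x\dd x$, which is (\ref{sc}).

Let $\bar P$ be the Poisson process with intensity $\M_K$, and write $\tilde A=A-\bar EA$ for any random variable $A$. We have $\bar EN^\tau_F=\int F\bar\rho$, so $g\langle X(w),\bar EX\rangle=\int\Phi(w(t))\dd t$. Completing the square gives the basic identity
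\begin{equation}\label{tilt}
\frac{\dd P^b}{\dd\bar P}=\frac1Z\exp\Big(-\frac g2\|\tilde X+b\|^2\Big).
\end{equation}
Under $\bar P$, the variable $N$ is compound Poisson with mean $\bar N=\int\bar\rho$ and jump measure
\begin{equation}\label{jump}
\M_K(N=k)=\frac1k\Tr\e^{-k\beta K}+\langle u,(1-\e^{-\beta K})^2\e^{-(k-1)\beta K}u\rangle,\qquad k\ge1 .
\end{equation}
Let $m$ be the lowest eigenvalue of $K$ and $\phi>0$ its normalised eigenfunction. Along subsequences, either $m\ge c$ or $m\to0$.

\begin{lemma}\label{massive}
If $m\ge c$, then $\bar N\le C(R^\nu+h^2)$ and $E^b|\tilde N_F|\le R^C(1+h)$. If in addition $g=O(L^{-\nu})$, then $\mu<\mu_*$.
\end{lemma}

\begin{proof}
The bound on $\bar N$ is immediate from (\ref{sc}). If $g=O(L^{-\nu})$, it gives $\|\Phi\|_\infty\to0$, so that $m\to\mu_*-\mu$. This proves the last claim.

Since $\Phi\le K+C$,
\[
g\langle\bar\rho,v*\bar\rho\rangle\le\Tr K(\e^{\beta K}-1)^{-1}+\langle u,J\rangle+C\bar N\le C(R^\nu+h^2).
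\]
Put $D^2=1+\bar N$. By (\ref{super}), $D+\sqrt gD^2\le R^C(1+h)$.

From (\ref{jump}), $\M_K(N=k)\le\bar N\e^{-(k-1)\beta m}$. Hence $\log\bar E\e^{z\tilde N_F}\le Cz^2D^2$ for real $|z|\le c$. Also
\[
\bar E\|\tilde X\|^2=\int\|X\|^2\dd\M_K\le\beta v(0)\int N^2\dd\M_K\le CD^2,
\]
so Jensen's inequality gives $\log(1/Z)\le gR^CD^2$. Finally,
\[
z\,E^b|\tilde N_F|\le\log\big(Z^{-1}\bar E\e^{z|\tilde N_F|}\big)\le gR^CD^2+\log2+Cz^2D^2 .
\]
Take $z=c(\sqrt g+1/D)$.
\end{proof}

\subsection{A Single Low Mode}\label{low}

Throughout this subsection $m\to0$. By (\ref{orthant}) and $\Phi\ge0$,
\begin{equation}\label{gap}
K+\sigma^2|\varphi\rangle\langle\varphi|\ge\Gamma/2 .
\end{equation}
So the second eigenvalue of $K$ is at least $\Gamma/2$, and $\langle\phi,\varphi\rangle\ge c$. It follows that $\langle\phi,J\rangle\asymp\|J\|\asymp h$. It also follows that $\phi^2$ has mass at least $c$ in a fixed cube, whence $\langle\phi^2,v*\phi^2\rangle\ge c$. Define $W,n,S,\theta$ from
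\[
n_0=(\e^{\beta m}-1)^{-1},\qquad n_1=\langle\phi,J\rangle^2/m^2,
\]
and put $r=\min(S,1/g)^{1/2}$.

The component of $u$ orthogonal to $\phi$ has norm at most $Ch\le Cm\sqrt n$. Thus
\begin{equation}\label{rhobar}
\|\bar\rho-n\phi^2\|_1\le C(R^\nu+mn).
\end{equation}
Dropping the positive thermal contribution of the higher modes, we get in the same way
\[
cgn\le\langle\phi,\Phi\phi\rangle=m-\langle\phi,K_0\phi\rangle\le C .
\]
Since also $n\le S/n_0=o(S)$, we have $n\le Cr^2$. Moreover $m\ge L^{-C}$. This follows from $gn_0\le C$ if $g\ge L^{-A-1}$, and from $\Delta\ge L^{-A}$ otherwise. Hence $S\le L^C$.

We write $A\prec a$ if $(\bar E\|A\|^p)^{1/p}\le(pR)^Ca$ for all $p\ge2$. By Markov's inequality with $p=R$, this implies $\|A\|\le R^Ca$ outside an event of $\bar P$-probability at most $\e^{-R}$. A centred Poisson sum of a function bounded by $CR$ is $\prec(1+|\M_K|)^{1/2}$, as its exponential moments show. By (\ref{mass}),
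\begin{equation}\label{paths}
|\M_K|\le R^C(1+h\sqrt n)\le R^{C}n .
\end{equation}

Splitting (\ref{jump}) into the contribution of $\phi$ and the rest, we write $N=N_\phi+N_\perp$ with independent terms, on an enlarged probability space. Summing the series gives
\[
\bar E(1+z)^{N_\phi}=\frac1{1-n_0z}\exp\frac{n_1z}{1-n_0z}=E\e^{z|W|^2},\qquad-1\le z\le0 .
\]
So we may take $N_\phi$ to be a Poisson variable with random mean $|W|^2$. The jump measure of $N_\perp$ is at most $C(R^\nu+h^2)\e^{-ck}$. Therefore
\begin{equation}\label{NW}
\tilde N=|W|^2-n+\mathcal R,\qquad\bar E\mathcal R^2\le C(n+R^\nu),\qquad\mathcal R\prec\sqrt n .
\end{equation}
In particular $\tilde N\prec\sqrt S$ and $N\prec n$.

Let $\cF$ be the $\sigma$-field generated by the types (loop or open) and the time intervals of all paths. Both $N$ and the number $\cK$ of paths are $\cF$-measurable. Given $\cF$, the paths are independent under $\bar P$.

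\begin{lemma}\label{nagaev}
Let $A=\sum_iN^{\tau_i}_{F_i}$ be a finite sum with $\sum_i\|F_i\|_\infty\le1$ and $\langle\phi,F_i\phi\rangle=0$. Write $\tilde A=A'+A''$, where $A'=\bar E[\tilde A|\cF]$. Then $A'\prec(1+h\sqrt n)^{1/2}$ and $A''\prec\sqrt n$. For complex $|z|\le c/R$,
\begin{equation}\label{cgf}
\log\bar E[\e^{zA''}|\cF]=\tfrac12z^2N\varsigma(A)+O(R^2\cK|z|^2+N|z|^3),
\end{equation}
where
\[
\varsigma(A)=\sum_{i,j}\sum_{k\in\mathbb Z}\langle F_i\phi,\e^{-|\tau_i-\tau_j+k\beta|(K-m)}F_j\phi\rangle .
\]
The constants do not depend on $A$.
\end{lemma}

\begin{proof}
Order the times so that $0\le\tau_1\le\dots\le\tau_d<\beta$, and set
\[
\mathsf T(z)=\e^{-(\beta-\tau_d)(K-m)}\e^{zF_d}\cdots\e^{-(\tau_2-\tau_1)(K-m)}\e^{zF_1}\e^{-\tau_1(K-m)} .
\]
Then $\|\mathsf T(z)-\mathsf T(0)\|\le\e^{|z|}-1$. By H\"older's inequality, $\mathsf T(z)$ has trace norm at most $CR^\nu$ for $|z|\le1$. The self-adjoint operator $\mathsf T(0)$ has the simple eigenvalue $1$ and a uniform gap. For $|z|\le c$, analytic perturbation theory therefore gives a simple eigenvalue $\e^{\mathsf l(z)}$, whose spectral projection is $|\phi\rangle\langle\phi|+O(|z|)$. The remaining part of $\mathsf T(z)^k$ has norm at most $C\e^{-ck}|\e^{k\mathsf l(z)}|$. To second order, $\mathsf l(z)=\frac12z^2\varsigma(A)+O(|z|^3)$, and $\varsigma(A)\le C$.

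Consider one path with given type and time interval, and with $N=k>R$. If it is a loop, the expectation of $\e^{zA}$ is $\Tr\mathsf T(z)^k/\Tr\mathsf T(0)^k$. If it is open, the expectation is $\langle J,\mathsf T_2(z)\mathsf T(z)^{k-1}\mathsf T_1(z)J\rangle$ divided by its value at $z=0$. Here $\mathsf T_1,\mathsf T_2$ are the partial products belonging to the first and last leg. Since $\langle\phi,J\rangle\ge c\|J\|$, in both cases the expectation is $\e^{k\mathsf l(z)}$ times an analytic function within distance $\frac12$ of $1$, for $|z|\le c$. So $A$ has mean $O(1)$, and its centred cumulant generating function is
\[
\tfrac12z^2k\varsigma(A)+O(|z|^2+k|z|^3).
\]
If $k\le R$, then $|A|\le R+1$. The mean is then $O(R)$, and for $|z|\le c/R$ the same formula holds with error $O(R^2|z|^2)$.

Summing over the paths gives (\ref{cgf}). The variable $A'$ is a centred Poisson sum of the one-path means, so its bound follows from (\ref{paths}). Taking $z=\pm c(N+R^2(\cK+1))^{-1/2}$ in (\ref{cgf}) gives
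\begin{equation}\label{condmom}
\bar E[|A''|^p|\cF]^{1/p}\le Cp\,\big(N+R^2(\cK+1)\big)^{1/2}.
\end{equation}
Since $N\prec n$ and $\cK\prec n$, we conclude that $A''\prec\sqrt n$.
\end{proof}

Let $e=\int\phi(x)^2\chi_x\dd x$, regarded as a time-independent element of $\mathfrak h$. Then $\|e\|^2=\beta\langle\phi^2,v*\phi^2\rangle\ge c$, and
\[
X(\tau,p)-Ne(p)=N^\tau_{\chi_\cdot(p)-e(p)}+e(p)(N^\tau-N).
\]
Lemma \ref{nagaev} applies to the first term, up to a constant factor. The second is $\cF$-measurable, and each path contributes at most $\sqrt2$ to it in absolute value. The measure $\dd\tau\,\hat v\,\dd p$ is finite, so Minkowski's inequality yields
\begin{equation}\label{decomp}
\tilde X=\tilde Ne+Y'+Y'',\qquad Y'\prec(1+h\sqrt n)^{1/2},\qquad Y''\prec\sqrt n .
\end{equation}
Here $Y'$ is $\cF$-measurable, the coordinates of $Y''$ are of the form $A''$, and $\|Y''\|$ obeys (\ref{condmom}).

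\begin{lemma}\label{crude}
We have $E^b|\tilde N|\le R^Cr$ and $E^b|\tilde N_F-f_j\tilde N|=o(r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{onemode}, the event $\big||W|^2-n\big|\le1$ has probability at least $c/\sqrt S\ge L^{-C}$. By (\ref{NW}) and (\ref{decomp}), $\|\tilde X+b\|\le R^C\sqrt n$ on this event, apart from a set of probability $O(\e^{-R})$. Since $gn\le C$, we obtain $Z\ge\e^{-R^C}$.

Now $E^b\|A\|\le Z^{-1/p}(\bar E\|A\|^p)^{1/p}$. With $p=R^C$ we see that $A\prec a$ implies $E^b\|A\|\le R^{C}a$. Hence $E^b|\tilde N|\le R^C\sqrt S$. Jensen's inequality and (\ref{tilt}) also give
\[
\tfrac g2E^b\|\tilde X+b\|^2\le\log(1/Z)\le R^C .
\]
With (\ref{decomp}) this yields $E^b|\tilde N|\le R^C/\sqrt g$, and the first claim follows.

On $Q_j$ we have $F=f_j+O(R/L)$. Applying Lemma \ref{nagaev} to $F-\langle\phi,F\phi\rangle$ gives $E^b|\tilde N_F-f_j\tilde N|\le R^Cr/L$.
\end{proof}

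\begin{lemma}\label{ident}
Suppose also that $gR^{2\nu}\to0$. Then $\mu\ge\mu_*$, and there are limits $gn\to\cN$, $\phi\to\phi_\infty$ in $L^2(O)$, and $\e^{-tK}\to\e^{-tK_\infty}$ strongly.
\begin{itemize}
\item If $\mu>\mu_*$, then $\sqrt\cN\phi_\infty=u_\mu\ne0$, $K_\infty=K_\mu$ and $gS\to\infty$.
\item If $\mu=\mu_*$, then $\cN=0$, $\phi_\infty=\varphi$, and $n,S,\theta$ equal $n_c,S_c,\theta_c$ up to factors $1+o(1)$.
\end{itemize}
In both cases $\Var\Xi_L\asymp r^2$.
\end{lemma}

\begin{proof}
Since $g\bar N\le C$, the potentials $\Phi$ are bounded and equicontinuous. Along a subsequence $gn\to\cN$, and $\Phi\to\Phi_\infty$ locally uniformly. By the Feynman--Kac formula and dominated convergence, $\e^{-tK}$ (extended by zero outside $Q$) converges strongly to $\e^{-tK_\infty}$, where $K_\infty=T_O-\mu+\Phi_\infty$. The function $\phi$ is a positive multiple of
\[
(K-m+\sigma^2|\varphi\rangle\langle\varphi|)^{-1}1_Q\varphi .
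\]
By (\ref{gap}) and strong resolvent convergence, this vector has a non-zero limit. So $\phi\to\phi_\infty$, $K_\infty\ge0$ and $K_\infty\phi_\infty=0$. Since $\Phi_\infty\geq0$, this eigenvalue is simple and isolated by (\ref{orthant}). By (\ref{rhobar}), $\Phi_\infty=v*u_\infty^2$ with $u_\infty=\sqrt\cN\phi_\infty$.

The value of (\ref{hartree}) at any $\psi$ exceeds its value at $u_\infty$ by
\[
\langle\psi,K_\infty\psi\rangle+\tfrac12\langle\psi^2-u_\infty^2,v*(\psi^2-u_\infty^2)\rangle .
\]
Thus $u_\infty$ is the unique non-negative minimiser, and the limits do not depend on the subsequence. If $\cN=0$, then $K_\infty=T_O-\mu$, so $\mu=\mu_*$ and $\phi_\infty=\varphi$. If $\cN>0$, then $0=\langle\phi_\infty,K_\infty\phi_\infty\rangle>\mu_*-\mu$, and $gS\ge n_0gn\to\infty$.

Let $\mu=\mu_*$. Both $\phi$ and the ground state of $K_0$ converge to $\varphi$. The variational principle and (\ref{rhobar}) give
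\[
m=\Delta+gUn(1+o(1))+O(gR^\nu+\e^{-cR}).
\]
The last term is $o(m+gn)$, because $m+gn\ge c\sqrt g$ and $m\ge L^{-C}$. Also $n\sim1/(\beta m)+h'^2/m^2$. So $m$ solves (\ref{mc}) up to an error $o(m+gn)$. Multiplying $m$ by $(1+\varepsilon)^{\pm1}$, with $0<\varepsilon<1$, changes the increasing left side of (\ref{mc}) by at least $c\varepsilon(m+gn)$. Hence $m/m_c\to1$. The remaining claims follow from this, (\ref{kappa}) and (\ref{Xisize}).
\end{proof}

For given $\mu>\mu_*$, the choice $\mu_L=\mu$, $g_L=L^{-\nu}$, $h_L=0$ forces $m\to0$, by Lemma \ref{massive}. The proof above therefore establishes the properties of $u_\mu$ and $K_\mu$ used in (\ref{kappa}).

\subsection{The Law of One Corner}

\begin{theorem}[Corner Fluctuations]\label{corner}
Let $g_\infty=0$. Every sequence $L\to\infty$ has a subsequence along which, for some numbers $M_L^{(j)}$ independent of $b$ and every $t\in\R$,
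\[
E^bN_F=M_L^{(j)}+o(s_L),\qquad E^b\e^{\ii t(N_F-M_L^{(j)})/s_L}=E\e^{\ii tf_j(\Xi_L-E\,\Xi_L)/s_L}+o(1).
\]
Moreover $E^bN=E\,\Xi_L+o(L^\nu+E\,\Xi_L)$.
\end{theorem}

\begin{proof}
Fix $\gamma'$ with $\max(\gamma,0)<\gamma'<\nu/2$. We pass to subsequences to separate the cases below, none of which depends on $b$.

\medskip\noindent{\bf Negligible corners.}
Suppose that $m\ge c$, or that $m\to0$ and $r\le L^{\gamma'}$. Then $\bar N=o(L^\nu)$, and $E^b|\tilde N_F|=o(L^{\nu/2})$ by Lemmas \ref{massive} and \ref{crude}. By (\ref{kappa}) and (\ref{Xisize}) it remains to check that $\Var\Xi_L=o(L^\nu)$. This is clear if $gL^\nu\to\infty$, so let $g=O(L^{-\nu})$. If $m\to0$, use Lemma \ref{ident}. If $m\ge c$, then $\mu<\mu_*$, so $m_c\ge c$ and $S_c\le C(1+h^2)$.

\medskip
From now on $m\to0$ and $r>L^{\gamma'}$. Then $g<L^{-2\gamma'}$, so Lemma \ref{ident} applies. By Lemma \ref{crude} it suffices to treat $f=1$. We show that $\tilde N/r$ under $P^b$ has the same limiting law and mean as $(\Xi_L-n_c)/r$, where we put $n_c=E\,\Xi_L$ if $\mu>\mu_*$. This proves all three claims, because $\bar N\sim n\sim n_c\asymp E\,\Xi_L$ and $r\le n$.

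By (\ref{paths}) and (\ref{decomp}) there is an event $\mathcal G\in\cF$ with $\bar P(\mathcal G^c)\le C\e^{-R}$, on which
\begin{equation}\label{good}
\|Y'\|+\|b\|+R\sqrt{\cK+1}\le R^C(1+hr)^{1/2}=o(r).
\end{equation}

\noindent{\bf Bounded $gS$.}
Here $\mu=\mu_*$, $r\asymp\sqrt S$ and $\bar N=o(r^2)$. We may assume that $\theta$ and $\lambda=\beta gUS$ converge in $[0,\infty]$. By (\ref{NW}), (\ref{condmom}) and (\ref{good}), both $\mathcal R/r$ and $(Y'+Y''+b)/r$ tend to zero in $\bar P$-probability. So the exponential in (\ref{tilt}) differs from $\exp(-\lambda(|W|^2-n)^2/2S)$ by a bounded term that tends to zero in probability. Furthermore $Z\ge c$, and $\tilde N/\sqrt S$ has bounded second moment. Thus $\tilde N/\sqrt S$ has the same limiting law and mean as $\Theta_{\theta,\lambda}$. Compare with (\ref{Xirep}).

\medskip\noindent{\bf The case $gS\to\infty$.}
Here $r=g^{-1/2}$. The weight in (\ref{tilt}) confines $N$ to a window much narrower than $\sqrt S$, so we need a local limit theorem. If $\mathsf G_k$ is a gamma variable of shape $k+1$, then
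\[
\sqrt S\,\bar P(N_\phi=k)=E\,q_\theta\big((\mathsf G_k-n)/\sqrt S\big).
\]
Recall that $r^2+n+\Var N_\perp=o(S)$ and $S\le n^2$. Averaging over $N_\perp$ and using Lemma \ref{onemode}, we find
\begin{equation}\label{llt}
\sqrt S\,\bar P(N=k)\le1\quad\text{for all }k,\qquad\sqrt S\,\bar P(N=k)=q_\theta(0)+o(1),
\end{equation}
the latter uniformly for bounded $(k-\bar N)/r$.

Put $x=\tilde N/r$ and $\mathcal W=\bar E[\exp(-\frac g2\|\tilde X+b\|^2)|\cF]$. On $\mathcal G$,
\[
\mathcal W=\bar E\big[\exp\big(-\tfrac12\|xe+Y''/r+o(1)\|^2\big)\,\big|\,\cF\big].
\]
We have $N\le Cr^2(1+|x|)$. Estimating the conditional probability of $\|Y''\|\ge c|x|r$ by (\ref{condmom}), we get
\begin{equation}\label{tail}
\mathcal W\le C(1+|x|)^{-4}\qquad\text{on }\mathcal G .
\end{equation}

Take any sequence of conditions in $\mathcal G$ along which $x$ converges. Then $N/r^2\to\cN$. By Lemma \ref{ident} and the uniform gap, $\varsigma$ converges to the same expression formed with $K_\infty$ and $\phi_\infty$. By (\ref{cgf}), all joint moments of coordinates of $Y''/r$ converge to those of a centred Gaussian vector $\mathbf Y\in\mathfrak h$. Its covariance operator $\mathsf C$ has the bounded kernel
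\[
\cN\sum_{k\in\mathbb Z}\big\langle(\chi_\cdot(p)-e(p))\phi_\infty,\ \e^{-|\tau-\tau'+k\beta|K_\infty}(\chi_\cdot(p')-e(p'))\phi_\infty\big\rangle .
\]
Here and below $e$ also denotes its own limit. By (\ref{condmom}) and dominated convergence, all conditional moments of $\|xe+Y''/r\|^2$ converge to those of $\|xe+\mathbf Y\|^2$. The latter variable has an exponential moment, so convergence in law follows. Hence, uniformly on $\mathcal G$ for bounded $x$,
\begin{equation}\label{W}
\mathcal W=E\e^{-\frac12\|xe+\mathbf Y\|^2}+o(1)=\det(1+\mathsf C)^{-1/2}\,\e^{-\frac12x^2\langle e,(1+\mathsf C)^{-1}e\rangle}+o(1).
\end{equation}

Let $\Upsilon$ be a continuous function of at most linear growth. By (\ref{llt})--(\ref{W}),
\[
\frac{\sqrt S}{r\,q_\theta(0)}\,\bar E[\Upsilon(x)\mathcal W]
\]
is a Riemann sum converging to the integral of $\Upsilon$ against the Gaussian in (\ref{W}). The event $\mathcal G^c$ contributes at most $L^C\e^{-R/2}$. Dividing by the case $\Upsilon=1$, we see that $x$ under $P^b$ converges, together with its mean, to a centred Gaussian of inverse variance $\langle e,(1+\mathsf C)^{-1}e\rangle$.

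If $\mu=\mu_*$, then $\mathsf C=0$ and the inverse variance is $\beta U$. This agrees with (\ref{Xirep}) and Lemma \ref{onemode}.

If $\mu>\mu_*$, define $\mathsf L:L^2(O)\to\mathfrak k$ by $\mathsf L\psi=\int\chi_y\,\phi_\infty(y)\psi(y)\dd y$. Then $e=\mathsf L\phi_\infty$ and $\cN\mathsf L^*\mathsf L=V_\mu$. Integrating the kernel over $\tau'$ shows that $\mathsf C$ acts on time-independent vectors as $2\cN\mathsf LK_\perp^{-1}\mathsf L^*$, where $K_\perp^{-1}$ is the inverse of $K_\mu$ on $\phi_\infty^\perp$, extended by zero. Therefore
\begin{align*}
\langle e,(1+\mathsf C)^{-1}e\rangle&=\beta\min_{\psi\perp\phi_\infty}\Big\{\|\mathsf L(\phi_\infty+\psi)\|_{\mathfrak k}^2+\frac{\langle\psi,K_\mu\psi\rangle}{2\cN}\Big\}\\
&=\frac\beta{2\cN}\min_{\langle\phi_\infty,\psi\rangle=1}\langle\psi,(K_\mu+2V_\mu)\psi\rangle=\frac\beta{\kappa(\mu)},
\end{align*}
in agreement with (\ref{kappa}).
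\end{proof}

\section{Density Fluctuations}

\subsection{The General Limit Theorem}

\begin{theorem}[Density Fluctuations]\label{main}
Let the parameters of (\ref{H}) satisfy (\ref{adm}). Define $\Xi_L$ by (\ref{phi4}) if $\mu\le\mu_*$ and by (\ref{kappa}) if $\mu>\mu_*$, and put $s_L^2=L^\nu+\Var\Xi_L$. Then for every $t\in\R$, with $z=t/s_L$,
\[
\omega_L\big(\e^{\ii z(N_F-\omega_L(N_F))}\big)=\exp\Big(-\frac{z^2L^\nu}2\,\zeta(g_\infty,\mu)\int f^2\Big)\prod_{j=1}^{2^\nu}E\e^{\ii zf_j(\Xi_L-E\,\Xi_L)}+o(1),
\]
where $\zeta(g_\infty,\mu)>0$. Moreover
\begin{equation}\label{density}
\omega_L(N)=\varrho(g_\infty,\mu)L^\nu+2^\nu E\,\Xi_L+o(L^\nu+E\,\Xi_L).
\end{equation}
\end{theorem}

\begin{proof}
We may argue along subsequences. Write $N_F=N_F(\eta_0)+\sum_jN_F(\eta_j)$ and condition first on the corner paths. By Theorem \ref{bulk}, the bulk term has mean $M_L+o(s_L)$ and produces the Gaussian factor, uniformly in the condition. It remains to find the law and the mean of $\sum_jN_F(\eta_j)$. By (\ref{bbound}) and Lemma \ref{sep}, the events $\|b_j\|>R^{\nu+1}$ affect both only by $o(1)$.

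If $g_\infty>0$, time-shift invariance and Lemma \ref{fixedg} give $EN(\eta_j)=E|\eta_j|/\beta=o(L^{\nu/2})$. Since $\Var\Xi_L=O(1)$ and $E\,\Xi_L=o(L^\nu)$, the corners are negligible on both sides.

If $g_\infty=0$, condition on $\eta_0$ and apply Theorem \ref{corner} to each of the independent corners.
\end{proof}

\subsection{Normal, Abnormal and Non-Gaussian Fluctuations}

Let $f=1$. As in \cite{LV}, fluctuations are called normal if $s_L\asymp L^{\nu/2}$.

\begin{theorem}\label{regions}
For admissible parameters the following holds.
\begin{itemize}
\item If $\mu<\mu_*$ or $g_LL^\nu\to\infty$, the fluctuations are Gaussian and normal, with limiting variance $\zeta(g_\infty,\mu)$ on the scale $L^{\nu/2}$.
\item If $\mu\ge\mu_*$, then
\[
s_L^2\asymp L^\nu+\begin{cases}\min\big(g_L^{-1},\ \Delta_L^{-2}+h_L^2\Delta_L^{-3}\big),&\Delta_L>0,\\ g_L^{-1},&\Delta_L\le0 .\end{cases}
\]
\item Put $\varepsilon_L=|\Delta_L|+\sqrt{g_L}$. There is a non-Gaussian limit point if and only if, along some subsequence,
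\begin{equation}\label{crit}
\varepsilon_L=O(L^{-\nu/2}),\qquad h_L^2=O(\varepsilon_L),\qquad\Delta_L\ge-C\sqrt{g_L}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
For $\mu>\mu_*$ everything follows from (\ref{kappa}), so let $\mu\le\mu_*$. The first claim follows from (\ref{Xisize}) and $m_c\ge\Delta$.

For the second, note that $S_c\asymp n_c/m_c\asymp m_c^{-2}+h^2m_c^{-3}$. If $gUn_c\le\Delta$, then $m_c\asymp\Delta$. Otherwise $m_c\le2gUn_c$, so $S_c\ge c/g$, and we use $m_c\ge\Delta$ again.

By Lemma \ref{onemode}, a non-Gaussian limit occurs exactly when $\theta_c=\beta h'^2/m_c$, $gS_c$ and $L^\nu/S_c$ stay bounded along a subsequence. This means
\[
h^2+\sqrt g=O(m_c),\qquad m_c=O(L^{-\nu/2}).
\]
In that case (\ref{mc}) gives $|m_c-\Delta|\le C\sqrt g$, so $m_c\asymp\varepsilon_L$ and (\ref{crit}) holds. Conversely, assume (\ref{crit}). The left side of (\ref{mc}), evaluated at $x\varepsilon_L$, is below $\Delta$ for small fixed $x$ and above $\Delta$ for large fixed $x$. So again $m_c\asymp\varepsilon_L$, and the displayed conditions hold.
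\end{proof}

Take in particular admissible power laws $\Delta_L=c_1L^{-\alpha}$, $h_L=c_2L^\gamma$, $g_L=c_3L^{-\vartheta}$, with $\alpha,c_i>0$. Then $s_L\asymp L^{\nu/2+\delta}$, where
\[
\delta=\max\Big\{0,\ \min\Big\{\frac\vartheta2,\ \max\Big(\alpha,\gamma+\frac{3\alpha}2\Big)\Big\}-\frac\nu2\Big\}.
\]
The limit is non-Gaussian if and only if $\nu/2\le\min(\alpha,\vartheta/2)\le-2\gamma$. So non-Gaussian limits still occur at $\vartheta=\nu$, and abnormal ones for every $\vartheta>\nu$.

For $g_L=0$, the right side in Theorem \ref{main} is
\begin{equation}\label{free}
\e^{-z^2L^\nu\zeta(0,\mu)/2}\left(\frac{\e^{-\ii z/\beta\Delta}}{1-\ii z/\beta\Delta}\right)^{2^\nu}\exp\left(-\frac{z^2h^2/\beta\Delta^3}{1-\ii z/\beta\Delta}\right)+o(1).
\end{equation}
This contains the four cases of \cite[Theorem 5.9]{LV}, as well as the borderlines $\alpha+2\gamma=0$ and $3\alpha+2\gamma=\nu$. In the Gaussian abnormal region it gives $\exp(-t^2c_2^2/\beta c_1^3)$ on the scale $L^{\nu/2+\delta}$. The exponent printed there is smaller by a factor $4$. That value is the correct one for $k\ne0$; see Theorem \ref{modes}.

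\subsection{Constant Density}

Let $h_L=O(L^\gamma)$ with $\gamma<\nu/2$, and let $g_L\to0$. Define $\mu_L$ by $\omega_L(N)=\rho L^\nu$, where $\rho>0$. Put $\rho_c=\varrho(0,\mu_*)$ and $\rho_0=\rho-\rho_c$.

\begin{theorem}\label{fixed}
At constant density the fluctuations of $N$ are:
\begin{enumerate}
\item Gaussian and normal if $\rho<\rho_c$. The limiting variance on the scale $L^{\nu/2}$ is $\zeta(0,\mu)$, where $\varrho(0,\mu)=\rho$.
\item Normal if $\rho=\rho_c$ and $g_L=0$. There is a non-Gaussian limit point if and only if $\nu\le2$ and $\liminf h_LL^{\nu/4}<\infty$.
\item Non-Gaussian and macroscopic if $\rho>\rho_c$ and $g_LL^{2\nu}$, $h_LL^{\nu/2}$ have finite limits. Then $N/L^\nu-\rho_c$ converges in law to a sum of $2^\nu$ independent copies of $|\xi|^2$. The law of $\xi$ is (\ref{phi4}) with $g,h$ replaced by these limits, and with $\Delta$ determined by $2^\nu E|\xi|^2=\rho_0$.
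\item Gaussian and abnormal if $\rho>\rho_c$, $g_L=o(L^{-\nu})$ and $g_LL^{2\nu}+h_LL^{\nu/2}\to\infty$. The variable
\[
\beta^{1/2}\Big(\frac{g_LU}{2^\nu}+\frac{h_L}{2(\rho_0L^\nu)^{3/2}}\Big)^{1/2}(N-\rho L^\nu)
\]
converges in law to a standard Gaussian.
\item Gaussian and normal if $g_LL^\nu\to\lambda\in(0,\infty]$ and $\rho=\varrho(0,\mu)+2^\nu\|u_\mu\|^2/\lambda$ for some $\mu\in(\mu_*,\mu_*+\sigma^2)$. The limiting variance on the scale $L^{\nu/2}$ is $\zeta(0,\mu)+2^\nu\kappa(\mu)/(\beta\lambda)$.
\end{enumerate}
\end{theorem}

For $g_L=h_L=0$, case 3 is the gamma law of \cite[Theorem 3.1]{VVZ}.

\begin{proof}
{\bf Cases 1 and 5.} The mean $\omega_L(N)$ increases with the chemical potential. At constant chemical potential the limiting density is given by (\ref{density}). It is strictly increasing, because $\varrho(0,\mu)$ is, and the norm of the minimiser of (\ref{hartree}) is non-decreasing in $\mu$. Hence $\mu_L\to\mu$ and Theorem \ref{main} applies.

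\medskip\noindent{\bf Case 2.} By monotonicity $\Delta\to0$. The modes $k\in\{0,1\}^\nu$ contain on average $h^2/\Delta^2+(2^\nu+o(1))/(\beta\Delta)$ particles, so $\Delta\ge cL^{-\nu}$. By (\ref{spacing}), the other modes contain $\varrho(0,\mu_L)L^\nu+O(L^{\nu-1})$ particles. Comparison with the Neumann eigenvalues shows that the last term is at least $cL^{\nu-1}-C$. Thus
\[
\Delta L^\nu\asymp L^{\nu-1}+\Delta^{-1}+h^2\Delta^{-2},\qquad\text{that is,}\qquad\Delta\asymp L^{-1}+L^{-\nu/2}+(h^2L^{-\nu})^{1/3}.
\]
Now apply Theorem \ref{regions}.

\medskip\noindent{\bf Cases 3 and 4.} Choose $\mu_L^\pm$ so that (\ref{phi4}) gives $2^\nu E|\xi|^2=(1\pm\frac12)\rho_0L^\nu$. The relation $E|\xi|^2\asymp n_c$ holds for all parameters, so $n_c\asymp L^\nu$ and $cL^{-\nu}\le m_c=o(1)$. By (\ref{mc}), both sequences are admissible with limit $\mu_*$. By (\ref{density}), $\mu_L^-<\mu_L<\mu_L^+$. Hence $\mu_L$ is admissible too, and $2^\nu E\,\Xi_L\sim\rho_0L^\nu$.

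The variable $\xi L^{-\nu/2}$ has the law (\ref{phi4}) with parameters $(\Delta L^\nu,gL^{2\nu},hL^{\nu/2})$. Its mean square is continuous in these parameters and strictly decreasing in the first. In case 3, $\Delta L^\nu$ therefore converges, which proves the claim.

In case 4 use $\theta_c^2+\theta_c=\beta^2h'^2n_c$ and argue along subsequences. If $hL^{\nu/2}\to\infty$, then $\theta_c\to\infty$, $n_c\sim E\,\Xi_L$ and $S_c\sim2n_c^{3/2}/(\beta h')$. If $hL^{\nu/2}$ is bounded, then $S_c\asymp L^{2\nu}$ and $gS_c\to\infty$, and the term with $h_L$ in the statement is negligible. In either case Lemma \ref{onemode} shows that $\Xi_L$ is asymptotically Gaussian with variance $(\beta gU+1/S_c)^{-1}\gg L^\nu$. Summing over the corners gives the claim.
\end{proof}

\subsection{$k\in\{0,1\}^\nu\setminus\{0\}$ Density Fluctuations of the Free Gas}

The modulated fluctuations of \cite{LV} are those of
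\[
D_k=\tfrac12\sum_p\big(a^\dagger(p)a(p+k)+a^\dagger(p+k)a(p)\big).
\]
These operators are not functions of the positions. For the free gas a direct computation extends \cite[Theorem 5.8]{LV} to the borderlines and to constant density $\rho\ge\rho_c$.

\begin{theorem}\label{modes}
Let the parameters be admissible, with $g_L=0$ and $\mu=\mu_*$. Let $k\in\{0,1\}^\nu$ have $|k|\ge1$ non-zero entries. With $z=t/s_L$ and $y=1+z^2/(2\beta\Delta)^2$,
\[
\omega_L(\e^{\ii zD_k})=\e^{-z^2L^\nu\zeta(0,\mu_*)/4}\ y^{-2^{\nu-|k|}}\exp\Big(-\frac{z^2h^2}{4\beta\Delta^3y}\Big)+o(1).
\]
\end{theorem}

\begin{proof}
Let $\mathsf A$ be the one-body operator of $D_k$, so that $\|\mathsf A\|\le1$, and put $\mathsf B=\e^{\ii z\mathsf A}-1$. The state is a mixture of coherent states. Their amplitudes $\xi_p$ are independent complex Gaussians with means $\delta_{p0}h/\Delta$ and variances $(\e^{\beta(\epsilon_L(p)-\mu_L)}-1)^{-1}$. Hence $\omega_L(\e^{\ii zD_k})=E\exp\langle\xi,\mathsf B\xi\rangle$, and the integrand has modulus at most one.

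Let $\xi_<$ be the part of $\xi$ in the modes $\{0,1\}^\nu$. The covariance $\mathsf n$ of the other modes is bounded and has trace $O(L^\nu)$. Integrating them out gives
\[
\det(1-\mathsf{Bn})^{-1}\exp\langle\xi_<,(1-\mathsf{Bn})^{-1}\mathsf B\,\xi_<\rangle .
\]
Since $\Tr\mathsf{An}=0$, the logarithm of the first factor is $-\frac12z^2\Tr\mathsf{AnA}(1+\mathsf n)+O(|z|^3L^\nu)$. By (\ref{spacing}), the trace is asymptotic to $L^\nu\zeta(0,\mu_*)/2$.

The exponent in the second factor is $\ii z\langle\xi_<,\mathsf A\xi_<\rangle+O(z^2\|\xi_<\|^2)$. The error tends to zero in mean, because $n_c=o(S_c)$. Now $\langle\xi_<,\mathsf A\xi_<\rangle$ is the sum of $\operatorname{Re}\bar\xi_p\xi_{p+k}$ over $2^{\nu-|k|}$ disjoint pairs. Integrating over $\xi_{p+k}$ and then over $\xi_p$ gives $y^{-1}\exp(-z^2|E\xi_p|^2/4\beta\Delta y)+o(1)$ for each pair.
\end{proof}

\section{Concluding Remarks}

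The two questions of Lauwers and Verbeure recalled in the introduction have the following answers in the range (\ref{adm}). Attractive walls can change the density fluctuations of a repulsive gas only when the coupling is at most of the order of the inverse volume. For stronger coupling the limit is the bulk Gaussian, whatever the field. At constant density the limit laws remain explicit. In the condensed phase, a field much larger than $L^{-\nu/2}$ or a coupling much larger than $L^{-2\nu}$ already turns the Kac density of \cite{VVZ} into a point mass.

Without the field, (\ref{phi4}) has the same form as the condensate law on the torus in \cite{BDS,DNN}. Here it arises at fixed temperature in growing volumes, once for each corner. The condensate is not homogeneous, and its shape responds to the number of particles in it. This response is why the variance inside the gap involves $\kappa(\mu)$ in place of $1/U$.

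Several cases are not covered. The bound $g_\infty<g_*$ is used only for the bulk, and removing it at all temperatures would require control of possible bulk phase transitions. At $\mu=\mu_*+\sigma^2$ the gap closes, and for $\nu\ge2$ the edges of the cube begin to fill, so that Lemma \ref{sep} no longer applies. We have also not treated the canonical ensemble, potentials that are not of positive type, or the observables $D_k$ in the presence of an interaction.

\begin{thebibliography}{99}

\bibitem{Rob} D.~W.~Robinson, Bose--Einstein condensation with attractive boundary conditions, \emph{Commun. Math. Phys.} {\bf50} (1976), 53--59.

\bibitem{LW} L.~J.~Landau and I.~F.~Wilde, On the Bose--Einstein condensation of an ideal gas, \emph{Commun. Math. Phys.} {\bf70} (1979), 43--51.

\bibitem{LV} J.~Lauwers and A.~Verbeure, Fluctuations in the Bose gas with attractive boundary conditions, arXiv:math-ph/0111009.

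\bibitem{VVZ} L.~Vandevenne, A.~Verbeure and V.~A.~Zagrebnov, Equilibrium states for the Bose gas, arXiv:math-ph/0307031.

\bibitem{VV} L.~Vandevenne and A.~Verbeure, Imperfect Bose gas with attractive boundary conditions, arXiv:math-ph/0503068.

\bibitem{dS} Ph.~de Smedt, The effect of repulsive interactions on Bose--Einstein condensation, \emph{J. Stat. Phys.} {\bf45} (1986), 201--213.

\bibitem{BK} J.~Bolte and J.~Kerner, Instability of Bose--Einstein condensation on quantum graphs under repulsive perturbations, arXiv:1411.7330.

\bibitem{DNN} A.~Deuchert, P.~T.~Nam and M.~Napi\'orkowski, The Gibbs state of the mean-field Bose gas, arXiv:2501.19396.

\bibitem{DNR} A.~Deuchert, M.~Napi\'orkowski and B.~Ruba, Random field approximation and local counting statistics for the weakly interacting thermal Bose gas, arXiv:2609.12804.

\bibitem{BDS} C.~Boccato, A.~Deuchert and D.~Stocker, Upper bound for the grand canonical free energy of the Bose gas in the Gross--Pitaevskii limit, \emph{SIAM J. Math. Anal.} {\bf56} (2024).

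\bibitem{Gin} J.~Ginibre, Some applications of functional integration in statistical mechanics, in \emph{Statistical Mechanics and Quantum Field Theory} (Les Houches 1970), Gordon and Breach, 1971.

\bibitem{PST} N.~V.~Prokof'ev, B.~V.~Svistunov and I.~S.~Tupitsyn, ``Worm'' algorithm in quantum Monte Carlo simulations, \emph{Phys. Lett. A} {\bf238} (1998), 253--257.

\bibitem{Ue} D.~Ueltschi, Cluster expansions and correlation functions, \emph{Moscow Math. J.} {\bf4} (2004), 511--522.

\bibitem{LNR} M.~Lewin, P.~T.~Nam and N.~Rougerie, Classical field theory limit of many-body quantum Gibbs states in 2D and 3D, \emph{Invent. Math.} {\bf224} (2021), 315--444.

\bibitem{Nag} S.~V.~Nagaev, Some limit theorems for stationary Markov chains, \emph{Theory Probab. Appl.} {\bf2} (1957), 378--406.

\bibitem{LoV} L.~Lov\'asz and S.~Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} {\bf30} (2007), 307--358.

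\end{thebibliography}
\end{document}
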